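\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral instability of peakons: a short proof]
{A short proof of spectral instability of peakons \\
in the $b$-family of Camassa--Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lafortune and Pelinovsky on the
$L^2(\R)$ spectrum of the operator obtained by linearizing the $b$-family of
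Camassa--Holm equations at a peakon. We show that, modulo the plane spanned by
the peakon and its derivative, this nonlocal operator is similar to its local
part. The similarity comes from the momentum form of the equation and Hardy's
inequality. The spectral strip, its division into point, residual, and
continuous spectrum, and the multiplicity of the zero eigenvalue are then read
off from one first-order differential equation.
\end{abstract}

\section{Introduction}

This note concerns the $b$-family of Camassa--Holm equations,
\begin{equation}\label{bCH}
m_t + u m_x + b u_x m = 0, \qquad m = u - u_{xx}, \qquad b \in \R,
\end{equation}
studied in \cite{DHH,HS}. Its integrable members are the Camassa--Holm equation
\cite{CH} at $b=2$ and the Degasperis--Procesi equation \cite{DP} at $b=3$. For
each $b$, the weak form of \eqref{bCH} has the \emph{peakon} solution
$u = \phi(x-t)$, where $\phi(x) = e^{-|x|}$.

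Orbital stability of the peakon in the energy space is known for $b=2$ \cite{CS}
and $b=3$ \cite{LL}. The linearized dynamics behaves differently. Natali and
Pelinovsky \cite{NP} found exponentially growing perturbations for $b=2$, and
Charalampidis, Parker, Kevrekidis, and Lafortune \cite{CPKL} found bands of
unstable eigenvalues for $b<2$ in a space of piecewise continuous functions.
Lafortune and Pelinovsky \cite{LP} then introduced a linearized operator $L$ in
$L^2(\R)$ and showed that its spectrum is the strip
$|\re\lambda| \le |\frac52 - b|$. They also located the point, residual, and
continuous spectrum in this strip.

The argument of \cite{LP}, for which we refer to the arXiv version, splits $L$
into a differential operator $L_0$ and a compact operator $Q$. The spectrum of
$L_0$ is computed with the help of a decomposition theorem of Dunford and
Schwartz. The eigenvalues of $L$ are found separately, by Frobenius analysis of
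a singular differential equation with two resonant cases. The two spectra are
then identified by a theorem of Geyer and Pelinovsky \cite{GP} on compact
perturbations. That theorem does not distinguish residual from continuous
spectrum. Thus Deng and Lafortune \cite{DL}, who apply the same scheme to the
cubic analogue of \eqref{bCH}, also solve the adjoint nonlocal eigenvalue
problem.

\emph{Our aim is to replace these steps by a single observation: modulo
$N = \operatorname{span}\{\phi,\phi'\}$, the operator $L$ is similar to $L_0$.}
Since $L$ is nilpotent on $N$, every $\lambda \neq 0$ has the same spectral type
for both operators, and $L_0$ is a skew-adjoint operator plus a bounded
potential. We do not solve the eigenvalue problem for $L$ or $L^*$, and we use
neither compactness nor Frobenius theory. Apart from textbook facts on Hilbert
and Sobolev spaces, everything needed for the main theorem is proved below.

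Several ingredients come from earlier work. The operator $1-\partial^2$ is
applied to the eigenvalue equation in \cite{CPKL,LP}, and
Lemma~\ref{lem-identity} is the operator form of that computation. The
identities of Lemma~\ref{lem-N} and the characteristic variable $z$ appear in
\cite{LP}. A unitary change of variables like ours is used in \cite{GP}, and
the boundary lines are obtained from closedness of the spectrum in \cite{DL}.
Hardy's inequality at the peak is used for the Novikov equation in \cite{Laf}.
We also use two general devices, the duality argument behind Douglas' lemma
\cite{Dou} and the Sobolev towers of \cite[Section II.5]{EN}. To our knowledge,
the new steps are Lemmas~\ref{lem-onto} and~\ref{lem-similar}, which turn the
formal computation into a similarity in $L^2(\R)$.

Section~\ref{sec-operator} introduces $L$, gives its algebraic properties, and
states the main theorem, which is proved in Section~\ref{sec-spectrum}.
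Section~\ref{sec-time}, which is not needed for that proof, deduces the sharp
growth rate of $e^{tL}$.

\section{Linearized operator}\label{sec-operator}

Let $\xi$ be the coordinate moving with the peak, and set
\[
\Omega := \R\setminus\{0\}, \qquad p := 1-\phi, \qquad \kappa := \tfrac52 - b .
\]
Functions are complex-valued, and $\|\cdot\|$ is the norm of $L^2 := L^2(\R)$.
Derivatives are taken in the sense of distributions on $\Omega$. On this set
$\phi$ is smooth, $\phi''=\phi$, and $0<p<1$. The operator of \cite{LP} is
$L := L_0+Q$, where
\begin{align}
L_0 v &:= p v' + (2-b)\phi' v, \label{L0}\\
Q v &:= \tfrac12 (b-3)\, \phi * (\phi' v) - \tfrac12 (2b-3)\, \phi' * (\phi v).
\label{Q}
\end{align}
The operator $Q$ is bounded in $L^2$ by Young's inequality. Both $L$ and $L_0$
have the domain
\[
D := \{ v \in L^2 : \ p v' \in L^2 \}.
\]
Differentiating on $\R$ instead of $\Omega$ gives the same domain. Indeed, for
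$v \in D$ the function $pv \in H^1(\Omega)$ has one-sided limits at $0$, and
they vanish because $v \in L^2$.

Our main tool is the weighted momentum
\[
Pv := p^2 (v - v'').
\]
The following lemma shows that it removes the nonlocal term. Here $L_0$ acts on
distributions by the formula \eqref{L0}.

\begin{lemma}\label{lem-identity}
For every $v \in D$, we have $PLv = L_0 Pv$ as distributions on $\Omega$.
\end{lemma}

\begin{proof}
Let $m := v-v''$. By the product rule and $(1-\partial_\xi^2)(\phi * g) = 2g$,
\begin{align*}
(1-\partial_\xi^2)(p v') &= p m' + 2\phi' v'' + \phi v', \\
(1-\partial_\xi^2)(\phi' v) &= -\phi' v'' - 2\phi v', \\
(1-\partial_\xi^2)\, Qv &= -b \phi' v - (2b-3)\phi v'.
\end{align*}
Adding these with weights $1$, $2-b$, $1$ gives
$(1-\partial_\xi^2) Lv = p m' - b\phi' m$. Since $p'=-\phi'$, we also have
$L_0(p^2 m) = p^2 (p m' - b \phi' m)$.
\end{proof}

\begin{lemma}\label{lem-N}
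The kernel of $P$ in $L^2$ is $N = \operatorname{span}\{\phi,\phi'\} \subset D$,
and
\[
L\phi = (2-b)\phi', \qquad L\phi' = 0 .
\]
\end{lemma}

\begin{proof}
On each half-line, the square integrable solutions of $v''=v$ are the multiples
of $e^{-|\xi|}$. This gives the kernel, and Lemma~\ref{lem-identity} then shows
that $LN \subset N$. An element of $N$ is determined by its two limits at $0$.
Since $Qv$ is continuous, for $v \in N$ we have
\[
(Lv)(0^\pm) = (2-b)\,\phi'(0^\pm)\, v(0^\pm)
+ \tfrac32 (b-2) \int_\R \phi\phi' v \, d\xi .
\]
It remains to insert $\phi'(0^\pm) = \mp 1$, $\int \phi^2\phi' \,d\xi = 0$, and
$\int \phi(\phi')^2 \,d\xi= \frac23$.
\end{proof}

\begin{definition}\label{def-spectrum}
The spectrum $\sigma(A)$ of a closed operator $A$ in $L^2$ is the set of
$\lambda \in \C$ for which $A-\lambda$ is not a bijection from its domain onto
$L^2$. Such a point belongs to
\begin{itemize}
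\item the point spectrum $\sigma_{\rm p}(A)$ if $A-\lambda$ is not injective;
\item the residual spectrum $\sigma_{\rm r}(A)$ if $A - \lambda$ is injective
and its range is not dense;
\item the continuous spectrum $\sigma_{\rm c}(A)$ if $A-\lambda$ is injective
and its range is dense.
\end{itemize}
\end{definition}

\begin{remark}
This is the standard definition, also used in \cite{Laf}. The definition printed
in \cite{LP} omits the closure of the range. The closure must be understood
there, since otherwise no closed operator would have continuous spectrum.
\end{remark}

We divide the strip $|\re\lambda| \le |\kappa|$ into the two sets
\[
\Sigma := \{ \lambda : \ 0 < |\re\lambda| < |\kappa| \}, \qquad
\Gamma := \{ \lambda : \ \re\lambda = 0 \ \text{ or } \ \re\lambda = \pm\kappa \},
\]
where $\Sigma$ is empty if $b=\frac52$. We can now state the main theorem of
\cite{LP}.

\begin{theorem}\label{thm-main}
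For every $b \in \R$,
\[
\sigma(L) = \left\{ \lambda \in \C : \ |\re\lambda| \le \left|\tfrac52 - b\right| \right\},
\qquad \sigma_{\rm c}(L) = \Gamma \setminus \{0\}.
\]
If $b < \frac52$, then $\sigma_{\rm p}(L) = \Sigma \cup \{0\}$ and
$\sigma_{\rm r}(L) = \emptyset$. If $b \ge \frac52$, then
$\sigma_{\rm p}(L) = \{0\}$ and $\sigma_{\rm r}(L) = \Sigma$. In all cases, the
embedded eigenvalue $0$ has algebraic multiplicity $2$, with generalized
eigenspace $N$.
\end{theorem}

\section{Spectrum of $L$}\label{sec-spectrum}

We write
\[
L_0 = S + \kappa \phi', \qquad S := p\,\partial_\xi + \tfrac12 p',
\]
and on each half-line $\pm\xi>0$ we change variables by
\begin{equation}\label{change}
z = \pm \log (e^{|\xi|}-1) \in \R, \qquad V_\pm(z) = \sqrt{p(\xi)}\, v(\xi).
\end{equation}
Since $dz = d\xi/p$, the map $v \mapsto (V_+,V_-)$ is unitary from $L^2$ onto
$L^2(\R)\oplus L^2(\R)$. Since $p(\sqrt p\, v)' = \sqrt p\, Sv$, it takes $S$ to
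$\partial_z$ and $D$ onto $H^1(\R)\oplus H^1(\R)$. Hence $S$ is skew-adjoint on
$D$ with $\sigma(S) = i\R$, and its bounded perturbations $L_0$ and $L$ are
closed. In the new variable,
\begin{equation}\label{coeff}
p = \frac{1}{1+e^{\mp z}}, \qquad \phi' = \frac{\mp 1}{1+e^{\pm z}}, \qquad
\partial_z p = -\phi' p .
\end{equation}

\subsection{Spectrum of $L_0$}

\begin{lemma}\label{lem-L0}
We have $\sigma(L_0) = \Sigma\cup\Gamma$ and $\sigma_{\rm c}(L_0) = \Gamma$.
The set $\Sigma$ is point spectrum if $\kappa>0$ and residual spectrum if
$\kappa<0$.
\end{lemma}

\begin{proof}
Since $|\phi'| \le 1$ and $\|(S-\lambda)^{-1}\| \le |\re\lambda|^{-1}$, the
Neumann series inverts $L_0-\lambda$ for $|\re\lambda| > |\kappa|$.

By \eqref{coeff}, the solutions of $\partial_z V_\pm + \kappa\phi' V_\pm
= \lambda V_\pm$ are the multiples of
\[
p^\kappa e^{\lambda z} = (1+e^{\mp z})^{-\kappa} e^{\lambda z}.
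\]
This function behaves like $e^{\lambda z}$ as $z \to \pm\infty$ and like
$e^{(\lambda\pm\kappa) z}$ as $z \to \mp\infty$. It lies in $L^2(\R)$, and then
in $H^1(\R)$, exactly when $0 < \mp\re\lambda < \kappa$. Hence $L_0-\lambda$
fails to be injective if and only if $0<|\re\lambda|<\kappa$. The same
computation applies to $-L_0^* = S - \kappa\phi'$, so the range of
$L_0-\lambda$ fails to be dense if and only if $0<|\re\lambda|<-\kappa$.

It remains to see that $\Gamma \subset \sigma(L_0)$. For $\kappa \ne 0$ this
holds because the spectrum is closed and contains $\Sigma$. For $\kappa=0$ it
holds because $L_0=S$.
\end{proof}

\subsection{Reduction of $L$ to $L_0$}

The operator $P$ loses two derivatives, which we measure in the variable $z$.
For an integer $k$, let $X^k$ be the space of distributions $v$ on $\Omega$ with
$(V_+,V_-) \in H^k(\R)\oplus H^k(\R)$, equipped with the norm of that space.
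Thus $X^0 = L^2$ and $X^1 = D$. The transformation \eqref{change} preserves test
functions and the pairing $\int f\psi \,d\xi$. Therefore $X^{-2}$ consists of
the distributions $f$ such that
$|\int f\psi\,d\xi| \le C\|\psi\|_{X^2}$ for all $\psi \in C_c^\infty(\Omega)$,
and
\[
\|\psi\|_{X^2} \asymp \|\psi\| + \|S\psi\| + \|S^2\psi\|,
\]
where $\asymp$ denotes equivalence of norms.

\begin{lemma}\label{lem-onto}
The operator $P$ is bounded from $L^2$ onto $X^{-2}$.
\end{lemma}

\begin{proof}
We begin with Hardy's inequality in the form
\begin{equation}\label{Hardy}
\| g/p^k \| \le \| g/p^{k-1} \| + 2 \| g'/p^{k-1} \|,
\qquad g \in C_c^\infty(\Omega), \quad k=1,2.
\end{equation}
Since $p' = \sgn(\xi)(1-p)$, we have
$p^{-2k} = p^{1-2k} - \frac{\sgn(\xi)}{2k-1}(p^{1-2k})'$. Multiplying by $|g|^2$
and integrating by parts gives
$\|g/p^k\|^2 \le \int |g|\,(|g|+2|g'|)\,p^{1-2k}\,d\xi$, and \eqref{Hardy}
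follows from the Cauchy--Schwarz inequality.

Now let $\psi \in C_c^\infty(\Omega)$ and $w := p^2\psi$. We claim that
\begin{equation}\label{equiv}
\|w - w''\| \asymp \|w/p^2\| + \|w'/p\| + \|w''\| \asymp \|\psi\|_{X^2}.
\end{equation}
The first equivalence follows from
$\|w-w''\|^2 = \|w\|^2 + 2\|w'\|^2 + \|w''\|^2$, from $p \le 1$, and from
\eqref{Hardy} with $(g,k) = (w,1)$, $(w',1)$, $(w,2)$. The second holds because
the system
\begin{align*}
w/p^2 &= \psi, \\
w'/p &= S\psi + \tfrac32 p' \psi, \\
w'' &= S^2\psi + 2p' S\psi + \left( \tfrac32 p p'' + \tfrac34 (p')^2 \right)\psi
\end{align*}
is triangular, with unit diagonal and bounded coefficients.

For $v \in L^2$ we have $\int (Pv)\psi \,d\xi = \int v\,(w-w'')\,d\xi$, so $P$
is bounded from $L^2$ to $X^{-2}$ by \eqref{equiv}. Conversely, let
$f \in X^{-2}$. By \eqref{equiv}, the rule $w-w'' \mapsto \int f\psi\,d\xi$
defines a bounded linear functional on a subspace of $L^2$. By the Hahn--Banach
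and Riesz theorems, it is given by integration against some $v \in L^2$, and
this means that $Pv=f$.
\end{proof}

We recover the two derivatives with the resolvent of $L_0$, which does not
disturb the identity of Lemma~\ref{lem-identity}.

\begin{lemma}\label{lem-similar}
There is a bounded operator $T$ from $L^2$ onto $L^2$ such that
\[
\Ker T = N, \qquad T(D) = D, \qquad TLv = L_0Tv \quad \text{for all } v \in D.
\]
\end{lemma}

\begin{proof}
Let $\mu>0$. By the Fourier transform in $z$, the map
$S-\mu : X^{k+1}\to X^k$ is an isomorphism, and its inverse has norm at most
$1/\mu$ as an operator in $X^k$. Multiplication by $\phi'$ is bounded in each
$X^k$, because $\phi'$ and all its $z$-derivatives are bounded by
\eqref{coeff}. Also, $Q$ is bounded in $X^0$. By the Neumann series, we can fix
$\mu$ so large that
\[
L-\mu : D \to L^2 \qquad\text{and}\qquad
L_0-\mu : X^{k+1}\to X^k, \quad -3 \le k \le 0,
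\]
are isomorphisms. Let $R$ be the inverse of $L_0-\mu$ on $X^{-3}$; the inverses
on the smaller spaces are its restrictions. Define
\[
T := R^2 P .
\]
By Lemmas~\ref{lem-N} and~\ref{lem-onto}, $T$ is bounded from $L^2$ onto $L^2$
and has kernel $N$.

For $v \in D$, Lemma~\ref{lem-identity} gives $P(L-\mu)v = (L_0-\mu)Pv$, where
$Pv \in X^{-2}$. Applying $R^3$, we obtain
\[
R\,T(L-\mu)v = Tv .
\]
As $v$ runs through $D$, the function $T(L-\mu)v$ runs through $L^2$. Hence
$T(D) = R(L^2) = D$. Applying $L_0-\mu$ to the last identity gives
$TLv = L_0Tv$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $\lambda \ne 0$ and $f \in L^2$. We claim that $v \mapsto u=Tv$ is a
bijection between the solutions in $D$ of the two equations
\[
(L-\lambda)v = f \qquad\text{and}\qquad (L_0-\lambda)u = Tf .
\]
By Lemma~\ref{lem-similar}, $T$ takes solutions of the first equation to
solutions of the second. Conversely, let $u$ solve the second, and choose
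$v_1 \in D$ with $Tv_1=u$. Then $f-(L-\lambda)v_1$ lies in $\Ker T = N$. Since
$L^2\phi = L\phi' = 0$ by Lemma~\ref{lem-N}, the operator $L-\lambda$ is a
bijection of $N$. Hence exactly one element of $T^{-1}\{u\} = v_1+N$ solves the
first equation, which proves the claim. It follows that
\[
\dim\Ker(L-\lambda) = \dim\Ker(L_0-\lambda), \qquad
\Ran(L-\lambda) = T^{-1}\big(\Ran(L_0-\lambda)\big).
\]
The map $T$ is continuous and onto, hence open. Therefore one of the two ranges
is dense, or equal to $L^2$, if and only if the other is. Thus every
$\lambda \neq 0$ has the same spectral type for $L$ as for $L_0$, and this type
is given by Lemma~\ref{lem-L0}.

Finally, let $\lambda=0$. If $L^kv=0$ for some $k \geq 1$, then $L_0^kTv=0$.
Since $L_0$ is injective by Lemma~\ref{lem-L0}, we get $Tv=0$, that is,
$v \in N$. Conversely, $L$ is nilpotent on $N$. Hence $0$ is an eigenvalue with
the two-dimensional generalized eigenspace $N$. It is embedded in the continuous
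spectrum, which contains $i\R\setminus\{0\}$. \qed

\section{Time evolution}\label{sec-time}

The similarity also controls the solutions of $v_t = Lv$. We use two standard
facts. First, if $S$ is skew-adjoint and $B$ is bounded, then $S+B$ generates a
strongly continuous group with $\|e^{t(S+B)}\| \le e^{\|B\||t|}$
\cite[Theorem III.1.3]{EN}. Second, $e^{t\sigma(A)} \subset \sigma(e^{tA})$ for
the generator $A$ of such a group \cite[Theorem IV.3.6]{EN}.

\begin{corollary}
If $b \ne \frac52$, there is a constant $C$ such that
\[
e^{|\kappa t|} \le \|e^{tL}\| \le C e^{|\kappa t|}, \qquad t \in \R .
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm-main} and the second fact. For the
upper bound, let $v(t) = e^{tL}v_0$ with $v_0 \in D$ and $\|v_0\|=1$, and let
$\Pi$ be the orthogonal projection onto $N$. By Lemma~\ref{lem-similar}, we have
$Tv(t) = e^{tL_0}Tv_0$, and $T$ is an isomorphism from $N^\perp$ onto $L^2$.
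The first fact then gives $\|(I-\Pi)v(t)\| \le Ce^{|\kappa t|}$.

The component $n = \Pi v$ satisfies $n_t = Ln + \Pi L(I-\Pi)v$. Here $\Pi L$ is
bounded, because $N$ is finite-dimensional and lies in the domain $D$ of $L^*$.
Since $e^{tL} = I+tL$ on $N$ and $\kappa \neq 0$, variation of constants gives
\[
\|n(t)\| \le C(1+|t|) + C\int_0^{|t|} (1+|t|-s)\,e^{|\kappa| s}\,ds
\le C' e^{|\kappa t|}.
\]
The result follows because $D$ is dense in $L^2$.
\end{proof}

\end{document}
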